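\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}{Corollary}[section]
\newtheorem{Lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{Remark}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cC}{\mathcal{C}}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title[Optimal eigenvalue bounds for multiple saddle-point systems]
{Optimal eigenvalue bounds for an inexact SPD preconditioner\\
for double and multiple saddle-point linear systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the exact range of every eigenvalue of a block tridiagonal saddle-point
matrix under the inexact symmetric positive definite preconditioner of Pearson and
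Potschka, given spectral bounds on the preconditioned blocks. The number, sizes and
ranks of the blocks are arbitrary. The ranges are computed from two Sturm-type
recurrences, and every value in them is attained by a direct sum of scalar problems.
For double saddle-point systems, we replace the bounds of Bergamaschi, Mart\'inez,
Pearson and Potschka by optimal ones, remove their restrictions on the spectra of the
blocks, and correct one of their bounds. We also give a necessary and sufficient
condition on the block tolerances for the worst-case condition number to stay bounded
as the number of blocks grows.
\end{abstract}
\maketitle

\section{Introduction}

Let $n_0,\dots,n_N$ be positive integers and put $\sigma_k=(-1)^k$. We study linear
systems with coefficient matrix
\begin{equation}\label{eq:A}
\cA=\begin{bmatrix}
A_0&B_1^\top&&\\ B_1&-A_1&\ddots&\\ &\ddots&\ddots&B_N^\top\\ &&B_N&\sigma_NA_N
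\end{bmatrix},
\qquad A_k=A_k^\top\in\R^{n_k\times n_k},\quad B_k\in\R^{n_k\times n_{k-1}}.
\end{equation}
The case $N=2$ is the double saddle-point system, which occurs, for instance, in
PDE-constrained optimization. Pearson and Potschka \cite{PP} introduced a symmetric
positive definite (SPD) preconditioner $\cP$ for \eqref{eq:A} which, with exact Schur
complements, leaves only the eigenvalues $\pm1$. In practice every Schur complement is
approximated. The convergence of MINRES \cite{PS} then depends on how far the
eigenvalues of $\cP^{-1}\cA$ can move.

The closest earlier work is that of Bergamaschi, Mart\'inez, Pearson and Potschka
\cite{BMPP}. For $N=2$, $A_1=0$ and off-diagonal blocks of full row rank, their
Theorem~3.1 encloses the spectrum in two intervals, described by roots of a quadratic
and a cubic. The parameters of these polynomials, called indicators, are Rayleigh
quotients of the preconditioned blocks. It is assumed there that the spectra of the
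three preconditioned Schur complements straddle $1$, and that the first lies below $2$.
Block diagonal preconditioners are analyzed in \cite{SZ,BG,BMPP2} and, for any $N$ and
inexact blocks, in \cite{BMP}. The last paper encloses the spectrum by the zeros of a
sequence of polynomials, and locates the extremal zeros at vertices of a box of
indicators. Its introduction also reports a 2026 extension of \cite{BMPP} to multiple
saddle-point systems. We have not seen the text of that extension, and claim no
priority for a polynomial enclosure with $N>2$ as such.

Our aim is to replace enclosures by equalities. Given any compact convex constraints on
the indicators of each block, we find the exact set of values of the $i$th eigenvalue
of $\cP^{-1}\cA$, for every $i$, every $N$ and all block sizes
(Theorem~\ref{thm:range}). No eigenvalue bound using only this information can be
tighter. The indicators and the reduction to scalar polynomials come from \cite{BMPP}.
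The use of Sturm sequences for exact eigenvalue ranges of \emph{scalar} tridiagonal
interval matrices goes back to Commer\c{c}on \cite{Com}; see also \cite{Hla}. What we
add is a comparison of inertias for noncommuting rectangular blocks. In contrast to the
Rayleigh quotient arguments of \cite{BMPP,BMP}, it does not need the pivots of block
elimination to be definite, so it also applies in the interior of the spectrum.

Sec.~\ref{sec:general} contains the general result. In Sec.~\ref{sec:double} we make it
explicit for double saddle-point systems and compare it with \cite{BMPP}.
Sec.~\ref{sec:N} determines how accurate the blocks must be when $N$ is large.
Sec.~\ref{sec:num} gives a numerical comparison, and Sec.~\ref{sec:end} concludes.

\section{Eigenvalue analysis for an arbitrary number of blocks}\label{sec:general}

Let $\widehat S_k$ be SPD approximations of $\widetilde S_0=A_0$ and
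$\widetilde S_k=A_k+B_k\widehat S_{k-1}^{-1}B_k^\top$. The preconditioner is
\[
\cP=\cP_L\cP_D^{-1}\cP_L^\top,\qquad \cP_D=\diag(\widehat S_0,\dots,\widehat S_N),
\]
where $\cP_L$ is lower block bidiagonal, with diagonal blocks $\sigma_k\widehat S_k$ and
subdiagonal blocks $B_k$. Set $n_{-1}=n_{N+1}=0$ and
\[
E_k=\widehat S_k^{-1/2}A_k\widehat S_k^{-1/2},\qquad
R_k=\widehat S_k^{-1/2}B_k\widehat S_{k-1}^{-1/2},
\]
with terms containing $R_0$ understood to vanish. Multiplication by $\cP_D^{-1/2}$ on
both sides turns $\cA$, $\cP_L$ and $\cP$ into matrices $\bar\cA$, $\cL$ and
$\cL\cL^\top$, where $\cL$ has blocks $\sigma_kI$ and $R_k$. Thus $\cP^{-1}\cA$ is similar to the
symmetric matrix $\cC=\cL^{-1}\bar\cA\cL^{-\top}$. We denote its eigenvalues by
$\lambda_1\ge\lambda_2\ge\cdots$, and the number of them exceeding $\lambda$ by
$\nu(\lambda)$. By Sylvester's law, $\nu(\lambda)$ is the number of positive eigenvalues
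of the block tridiagonal matrix $T(\lambda)=\bar\cA-\lambda\cL\cL^\top$, whose blocks are
\begin{equation}\label{eq:T}
T_{kk}=\sigma_kE_k-\lambda(I+R_kR_k^\top),\qquad T_{k,k-1}=c_kR_k,\qquad
c_k=1+\sigma_k\lambda .
\end{equation}

The spectral information consists of nonempty compact convex sets
$\Omega_k\subset\R\times[0,\infty)$. A system is \emph{admissible} if, for each $k$,
\begin{equation}\label{eq:adm}
(e,g)=\bigl(x^\top E_kx,\ x^\top R_kR_k^\top x\bigr)\in\Omega_k
\qquad\text{for all unit vectors }x\in\R^{n_k}.
\end{equation}
Bounds on the spectra of $\widehat S_k^{-1}A_k$, $\widehat S_k^{-1}(\widetilde S_k-A_k)$
and $\widehat S_k^{-1}\widetilde S_k$ are bounds on $e$, $g$ and $e+g$, respectively, so
any combination of them has this form. Our only assumption is that $\Omega_k$ meets the
line $g=0$ whenever $n_k>n_{k-1}$, in particular for $k=0$. Without it there is no
admissible system, because $R_kR_k^\top$ is then singular.

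A \emph{chain} on the blocks $0,\dots,k$ is a system with scalar blocks $E_j=e_j$ and
$R_j=\sqrt{g_j}$, where $(e_j,g_j)\in\Omega_j$ and $g_0=0$. Let $\Lambda_k$ be the set of
all eigenvalues of all such chains.

A \emph{decoupled} system is built as follows. Put $\ell_k=\min\{n_k,n_{k-1}\}$. Assign
distinct \emph{parent} coordinates in block $k-1$ to $\ell_k$ of the coordinates in
block $k$. Give each coordinate $i$ of block $k$ a point $(e,g)\in\Omega_k$, with $g=0$
if it has no parent. Let $E_k$ be diagonal with $i$th entry $e$. Let row $i$ of $R_k$
contain $\sqrt g$ in the column of the parent, and zeros elsewhere. Then $R_kR_k^\top$
is diagonal too, and \eqref{eq:adm} holds by convexity.

\subsection{Extremal Sturm sequences}
Define
\begin{gather*}
w_k(d)=-\lambda-\frac{c_k^2}{d},\qquad
f_k^+(w)=\max_{(e,g)\in\Omega_k}(\sigma_ke+gw),\qquad
o_k^+=\max_{(e,0)\in\Omega_k}\sigma_ke,
\end{gather*}
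and define $f_k^-$ and $o_k^-$ with $\min$ in place of $\max$. The numbers $o_k^\pm$ are
needed only if $n_k>n_{k-1}$. The functions $f_k^\pm$ are continuous and nondecreasing,
and $f_k^-\le o_k^-\le o_k^+\le f_k^+$. Starting from empty lists $D_{-1}^\pm$, we form
lists $D_k^\pm$ of $n_k$ numbers in three steps:
\begin{enumerate}
\item[(i)] apply $w_k$ to the entries of $D_{k-1}^\pm$, and keep the $\ell_k$ largest
values (for $+$) or the $\ell_k$ smallest values (for $-$);
\item[(ii)] replace each retained value $w$ by $f_k^\pm(w)-\lambda$;
\item[(iii)] append $n_k-\ell_k$ copies of $o_k^\pm-\lambda$.
\end{enumerate}
We keep $D_k^+$ in nonincreasing and $D_k^-$ in nondecreasing order, so the appended
entries come last. We call $\lambda$ \emph{regular} if no zero entry occurs in any list.
In that case we put
\[
\nu^\pm(\lambda)=\text{the total number of positive entries of }D_0^\pm,\dots,D_N^\pm .
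\]
Each list $D_k^\pm$ has at most $k+1$ distinct entries. Hence $\nu^\pm(\lambda)$ takes
$O(N^2)$ evaluations of the functions above, whatever the block sizes.

Two lemmas prepare the main results.

\begin{Lemma}\label{lem:regular}
All but finitely many $\lambda\in\R$ are regular.
\end{Lemma}
\begin{proof}
We show by induction on $k$ that, after finitely many points are removed from $\R$,
each entry $d$ of $D_k^\pm$ is continuous and nonzero on every remaining interval, with
$d+\lambda$ nonincreasing there. This is clear for $k=0$. For the inductive step, regard
$w_k(d)$ as a function of $\lambda$ and $s=d+\lambda$. Then
\[
\frac{\partial w_k}{\partial s}=\frac{c_k^2}{d^2}\ge0,\qquad
\frac{\partial w_k}{\partial\lambda}=-\Bigl(1+\frac{\sigma_kc_k}{d}\Bigr)^2\le0
\]
on each of the half-planes $s>\lambda$ and $s<\lambda$. So, on each interval obtained at
step $k-1$, the values in (i) are continuous and nonincreasing in $\lambda$. Sorting and
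applying $f_k^\pm$ preserve both properties. Each entry of $D_k^\pm$ is therefore a
continuous nonincreasing function minus $\lambda$. It has at most one zero in the
interval, which we remove.
\end{proof}

\begin{Lemma}\label{lem:CF}
Let \eqref{eq:adm} hold, and let $W$ be symmetric of order $n_{k-1}$ with eigenvalues
$\omega_1\ge\omega_2\ge\cdots$. The $i$th largest eigenvalue of
$\sigma_kE_k+R_kWR_k^\top$ is at most $f_k^+(\omega_i)$ if $i\le\ell_k$, and at most
$o_k^+$ if $\ell_k<i\le n_k$. If both spectra are ordered increasingly instead, the
corresponding lower bounds hold with $f_k^-$ and $o_k^-$.
\end{Lemma}
\begin{proof}
Let $i\le\ell_k$. The vectors $x$ for which $R_k^\top x$ is orthogonal to the first
$i-1$ eigenvectors of $W$ form a subspace of codimension at most $i-1$. For a unit
vector in this subspace, with $(e,g)$ as in \eqref{eq:adm},
\[
x^\top(\sigma_kE_k+R_kWR_k^\top)x\le\sigma_ke+g\omega_i\le f_k^+(\omega_i).
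\]
The Courant--Fischer theorem gives the first bound. If $\ell_k<i\le n_k$, use
$\ker R_k^\top$, which has codimension at most $n_{k-1}\le i-1$ and on which $g=0$. The
lower bounds follow in the same way with the inequalities reversed.
\end{proof}

\begin{Theorem}\label{thm:count}
Let $\lambda$ be regular. Every admissible system satisfies
\[
\nu^-(\lambda)\le\nu(\lambda)\le\nu^+(\lambda),
\]
and each of the two bounds is attained by a decoupled system.
\end{Theorem}
\begin{proof}
We construct symmetric matrices $\Delta_k$ whose eigenvalues are the entries of
$D_k^+$. They are invertible because $\lambda$ is regular. Given $\Delta_{k-1}$, put
\[
W_k=-\lambda I-c_k^2\Delta_{k-1}^{-1},\qquad
Z_k=\sigma_kE_k-\lambda I+R_kW_kR_k^\top,
\]
with $Z_0=E_0-\lambda I$. The eigenvalues of $W_k$ are the numbers $w_k(d)$,
$d\in D_{k-1}^+$. By Lemma~\ref{lem:CF}, the $i$th largest eigenvalue of $Z_k$ is at
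most the $i$th entry of $D_k^+$. We obtain $\Delta_k$ by keeping an orthonormal
eigenbasis of $Z_k$ and raising the eigenvalues to these entries. Thus
$\Delta_k\succeq Z_k$.

Let $\mathcal M$ be unit lower block bidiagonal with subdiagonal blocks
$c_kR_k\Delta_{k-1}^{-1}$. Comparing blocks with \eqref{eq:T} gives
\begin{equation}\label{eq:key}
T(\lambda)=\mathcal M\diag(\Delta_k)\mathcal M^\top-\diag(\Delta_k-Z_k)
\preceq\mathcal M\diag(\Delta_k)\mathcal M^\top .
\end{equation}
The right-hand side has exactly $\nu^+(\lambda)$ positive eigenvalues. Hence
$\nu(\lambda)\le\nu^+(\lambda)$.

To attain the bound, identify the coordinates of block $k$ with the entries of $D_k^+$.
An entry produced in step (ii) receives as its parent the entry from which it arose,
and as its point a maximizer in the definition of $f_k^+(w)$. An entry produced in step
(iii) receives no parent, and a maximizer in the definition of $o_k^+$. For this
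decoupled system, induction gives $Z_k=\Delta_k=\diag(D_k^+)$, so \eqref{eq:key} is an
equality.

For the lower bound, use $D_k^-$, lower the eigenvalues of $Z_k$, and choose minimizers.
The inequality in \eqref{eq:key} is then reversed.
\end{proof}

\subsection{The exact range of the eigenvalues}

\begin{Theorem}\label{thm:range}
Fix $N\ge0$, the block sizes, and the sets $\Omega_k$.
\begin{enumerate}
\item[(a)] The values of $\lambda_i$ over all admissible systems form exactly the
interval $[\alpha_i,\beta_i]$, where
\[
\alpha_i=\sup\{\lambda\text{ regular}:\nu^-(\lambda)\ge i\},\qquad
\beta_i=\sup\{\lambda\text{ regular}:\nu^+(\lambda)\ge i\}.
\]
Every value in this interval is attained by a decoupled system.
\item[(b)] The set of all eigenvalues of all admissible systems is
\[
\Lambda=\bigcup_{k:\ n_k>n_{k+1}}\Lambda_k .
\]
\end{enumerate}
\end{Theorem}
\begin{proof}
(a) Consider first the decoupled systems. For a fixed assignment of parents, their
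parameters range over a compact convex set, so the values of $\lambda_i$ form a compact
interval. Fix $(\bar e_k,\bar g_k)\in\Omega_k$, with $\bar g_k=0$ if $n_k>n_{k-1}$, and
give this point to every coordinate of block $k$. Then $E_k=\bar e_kI$ and
$R_kR_k^\top=\bar g_kI$. For large $\lambda$, the pivots of block elimination in
$T(\lambda)$ are multiples of the identity that do not depend on the parents. Neither,
therefore, does the polynomial $\det T(\lambda)$. The finitely many intervals thus have
a common point, and their union is a compact interval $[\alpha,\beta]$.

Suppose an admissible system had $\lambda_i>\beta$. Choose a regular
$\lambda\in(\beta,\lambda_i)$. By Theorem~\ref{thm:count}, some decoupled system has at
least $i$ eigenvalues above $\lambda$, contrary to the definition of $\beta$. Likewise,
$\lambda_i<\lambda<\alpha$ with $\lambda$ regular would give a decoupled system with
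fewer than $i$ eigenvalues above $\lambda$, which is impossible. Hence $[\alpha,\beta]$
is the range over all admissible systems. For regular $\lambda$,
Theorem~\ref{thm:count} now gives
\begin{equation}\label{eq:equiv}
\nu^+(\lambda)\ge i\iff\beta>\lambda,\qquad \nu^-(\lambda)\ge i\iff\alpha>\lambda .
\end{equation}
By Lemma~\ref{lem:regular}, $\alpha=\alpha_i$ and $\beta=\beta_i$.

(b) By (a), only decoupled systems need be considered. Such a system is a direct sum of
scalar systems, one for each maximal path of parent links. A path can end in block $k$
only if $n_k>n_{k+1}$. If it starts in block $j>0$, its first point has $g=0$. Prefixing
any chain on the blocks $0,\dots,j-1$ then gives a chain on $0,\dots,k$ which has the
path as a direct summand. Thus all eigenvalues lie in $\Lambda$.

Conversely, let $n_k>n_{k+1}$. Link the first coordinates of the blocks $0,\dots,k$, and
choose the remaining parents so that this path ends in block $k$. Any chain on
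$0,\dots,k$ can be placed on the path, so every point of $\Lambda_k$ occurs.
\end{proof}

By \eqref{eq:equiv}, every endpoint can be computed by bisection. For nonincreasing
block sizes, as in \cite{BMPP,BMP}, the lists reduce to scalars.

\begin{Corollary}\label{cor:monotone}
Let $n_0\ge\dots\ge n_N$. Then $\nu^\pm(\lambda)=\sum_{k:\,d_k^\pm>0}n_k$, where
\begin{equation}\label{eq:scalar}
d_0^\pm=o_0^\pm-\lambda,\qquad d_k^\pm=f_k^\pm\bigl(w_k(d_{k-1}^\pm)\bigr)-\lambda .
\end{equation}
Let $[\alpha_{k,j},\beta_{k,j}]$ be the range of the $j$th eigenvalue over the chains on
$0,\dots,k$. The sequence $(\beta_i)$ is obtained by repeating each $\beta_{k,j}$ exactly
$n_k-n_{k+1}$ times and sorting. The sequence $(\alpha_i)$ is obtained from the
$\alpha_{k,j}$ in the same way.
\end{Corollary}
\begin{proof}
By induction, every entry of $D_k^\pm$ equals $d_k^\pm$. Summation by parts gives
\[
\nu^\pm(\lambda)=\sum_k(n_k-n_{k+1})\,\#\{j\le k:d_j^\pm>0\}.
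\]
Now apply \eqref{eq:equiv}, both to the full problem and to the chains.
\end{proof}

The set $\Lambda$ also determines the worst-case behavior of MINRES. Let $\Pi_j$ denote
the real polynomials $\varphi$ of degree at most $j$ with $\varphi(0)=1$.

\begin{Corollary}
Let $0\notin\Lambda$, and suppose that each difference $n_k-n_{k+1}$ is either $0$ or at
least $j+1$. The largest relative residual after $j$ steps of preconditioned MINRES, in
the $\cP^{-1}$-norm and over all admissible systems and initial residuals, equals
$\min_{\varphi\in\Pi_j}\max_{\lambda\in\Lambda}|\varphi(\lambda)|$.
\end{Corollary}
\begin{proof}
For a single system, the worst relative residual equals this expression with $\Lambda$
replaced by the spectrum \cite[Sec.~3.1]{Gre}. This proves the upper bound. Since
$\Pi_j$ has dimension $j$ and $\Lambda$ is compact, some subset of $\Lambda$ with at
most $j+1$ points has the same min--max value \cite[Ch.~2]{Riv}. A decoupled system
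contains $n_k-n_{k+1}$ chains on $0,\dots,k$, which can be chosen independently. All
these points can therefore be made eigenvalues of one system.
\end{proof}

\begin{Remark}
Everything in this section also holds for the block diagonal preconditioner $\cP_D$.
One takes $\cL=I$, $T_{kk}=\sigma_kE_k-\lambda I$, $c_k=1$, $w_k(d)=-1/d$ and
$W_k=-\Delta_{k-1}^{-1}$. In Lemma~\ref{lem:regular} the two derivatives become $1/d^2$
and $-1/d^2$, and the proofs are otherwise unchanged. This gives the exact ranges in
the setting of \cite{BMP} as well.
\end{Remark}

\section{Optimal bounds for double saddle-point systems}\label{sec:double}

We turn to the setting of \cite{BMPP}. Here $N=2$, the block sizes are $n\ge m\ge p$, and
\[
(A_0,A_1,A_2)=(A,0,E),\qquad(B_1,B_2)=(B,C),\qquad
(\widehat S_0,\widehat S_1,\widehat S_2)=(\widehat A,\widehat S,\widehat X).
\]
The data are intervals $I_*=[\gamma_-^*,\gamma_+^*]$, for $*=A,R,E,K,X$, containing the
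spectra of, respectively,
\[
\widehat A^{-1}A,\quad\widehat S^{-1}B\widehat A^{-1}B^\top,\quad\widehat X^{-1}E,\quad
\widehat X^{-1}C\widehat S^{-1}C^\top,\quad\widehat X^{-1}(E+C\widehat S^{-1}C^\top).
\]
We require only that $\gamma_-^A,\gamma_-^R,\gamma_-^X>0$ and $\gamma_-^E,\gamma_-^K\ge0$.
In particular, $C$ may be rank deficient. We have $\Omega_0=I_A\times\{0\}$,
$\Omega_1=\{0\}\times I_R$, and the possibly degenerate hexagon
\[
\Omega_2=\{(\gamma_E,\gamma_K)\in I_E\times I_K:\ \gamma_E+\gamma_K\in I_X\}.
\]
If necessary, we shrink $I_E$, $I_K$ and $I_X$ to the ranges of $\gamma_E$, $\gamma_K$ and
$\gamma_E+\gamma_K$ on $\Omega_2$. This leaves $\Omega_2$ unchanged, and it is not needed
when the endpoints are the actual extreme eigenvalues. Then $\Omega_2$ contains the
points
\[
v_1^\pm=(\gamma_\pm^X-\gamma_\pm^K,\ \gamma_\pm^K),\qquad
v_2^\pm=(\gamma_\pm^E,\ \gamma_\pm^X-\gamma_\pm^E),\qquad
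v_3^\pm=(\gamma_\pm^E,\ \gamma_\mp^K).
\]
For example, a point of $\Omega_2$ with $\gamma_K=\gamma_+^K$ shows that
$\gamma_+^X-\gamma_+^K\ge\gamma_-^E$, and a point with $\gamma_E+\gamma_K=\gamma_+^X$ shows
that $\gamma_+^X-\gamma_+^K\le\gamma_+^E$. So $v_1^+\in\Omega_2$, and the other five cases
are analogous. From $e+gh=(e+g)+(h-1)g=(1-h)e+h(e+g)$ we see that $\gamma_E+\gamma_Kh$ is
maximized ($+$) and minimized ($-$) on $\Omega_2$ at
\begin{equation}\label{eq:vertices}
v_1^\pm\ \text{ if }h\ge1,\qquad v_2^\pm\ \text{ if }0\le h\le1,\qquad
v_3^\pm\ \text{ if }h\le0 .
\end{equation}

For a chain with parameters $\gamma_A$, $\gamma_R$ and $v=(\gamma_E,\gamma_K)$, the pivots
of $T(\lambda)$ are
\begin{equation}\label{eq:pivots}
d_0=\gamma_A-\lambda,\qquad d_1=-\gamma_Rh_1-\lambda,\qquad
d_2=\gamma_E+\gamma_Kh_2-\lambda,
\end{equation}
where $h_k=\sigma_kw_k(d_{k-1})$, that is,
\begin{equation}\label{eq:h}
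h_1=1+\frac{(1-\lambda)(1-\gamma_A)}{d_0},\qquad
h_2=1-\frac{(1+\lambda)(1-\gamma_Rh_1)}{d_1}.
\end{equation}
The products $d_0d_1$ and $-d_0d_1d_2$ are the polynomials called $p$ and $\pi_E$ in
\cite{BMPP}:
\begin{align*}
q(\lambda)&=\lambda^2-(\gamma_A\gamma_R+\gamma_A-2\gamma_R)\lambda-\gamma_R,\\
\pi(\lambda)&=(1+\lambda)^2(\gamma_A-\lambda)\gamma_K+
\bigl((1+\gamma_K)\lambda-\gamma_E\bigr)q(\lambda).
\end{align*}
Write $\lambda_\pm(\gamma_A,\gamma_R)$ for the roots of $q$, and
$\mu_*(\gamma_A,\gamma_R,v)$, $*=a,b,c$, for those of $\pi$ in increasing order. At
$\lambda=0$ the pivots have signs $+,-,+$. Together with Cauchy interlacing, this gives
\begin{equation}\label{eq:interlace}
\mu_a\le\lambda_-<0<\mu_b\le\lambda_+\le\mu_c,\qquad\gamma_A\le\lambda_+ .
\end{equation}
In what follows, $r$ runs over $\{\gamma_-^R,\gamma_+^R\}$ and $j$ over $\{1,2,3\}$. Put
\[
J_*=\Bigl[\min_{r,j}\mu_*(\gamma_-^A,r,v_j^-),\ \max_{r,j}\mu_*(\gamma_+^A,r,v_j^+)\Bigr],
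\qquad
J_\pm=\Bigl[\min_r\lambda_\pm(\gamma_-^A,r),\ \max_r\lambda_\pm(\gamma_+^A,r)\Bigr].
\]

\begin{Theorem}\label{thm:double}
The set of eigenvalues of the admissible double saddle-point systems is exactly
$J_a\cup J_b\cup J_c$, together with $J_-\cup J_+$ if $m>p$, and with $I_A$ if $n>m$. The
smallest negative and positive intervals $[\rho_l^-,\rho_u^-]$ and $[\rho_l^+,\rho_u^+]$
whose union contains this set have the attained endpoints
\begin{align*}
\rho_l^-&=\min_r\mu_a(\gamma_-^A,r,v_3^-),&
\rho_u^-&=\begin{cases}\lambda_-(\gamma_+^A,\gamma_-^R),&m>p,\\
\max_r\mu_a(\gamma_+^A,r,v_3^+),&m=p,\end{cases}\\
\rho_l^+&=\begin{cases}\min\{\gamma_-^A,\min J_b\},&n>m,\\ \min J_b,&n=m,\end{cases}&
\rho_u^+&=\max J_c .
\end{align*}
\end{Theorem}
\begin{proof}
We use the following consequence of \eqref{eq:equiv}. Suppose a finite family of chains
contains, for each regular $\lambda$ slightly below $\beta_i$, a member with
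$\nu(\lambda)\ge i$. Then $\beta_i$ is the maximum of $\lambda_i$ over that family. The
same holds for $\alpha_i$ and the minimum, with $\lambda$ slightly above $\alpha_i$ and
$\nu(\lambda)<i$.

The extremal chains in \eqref{eq:scalar} maximize, or minimize, the pivots
\eqref{eq:pivots} one after another. By \eqref{eq:vertices}, they can be chosen with
$\gamma_A=\gamma_\pm^A$, with $\gamma_R$ an endpoint of $I_R$, and with
$v\in\{v_1^\pm,v_2^\pm,v_3^\pm\}$. Hence $J_*$ and $J_\pm$ are the exact ranges of $\mu_*$
and $\lambda_\pm$, and the first assertion is Theorem~\ref{thm:range}(b).

Let $\lambda<0$. If $h_2\ge0$, then $d_2>0$ for every $v\in\Omega_2$. If $h_2<0$, then
$v_3^\pm$ is the extremal choice. So $v_3^\pm$ always gives the extremal count, and it
suffices for the endpoints of $J_a$. Similarly, if $h_1\le0$ then $d_1>0$ for every
$\gamma_R$, while if $h_1>0$ then $\gamma_-^R$ maximizes $d_1$. Thus
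$\max J_-=\lambda_-(\gamma_+^A,\gamma_-^R)$. The four formulas now follow from
\eqref{eq:interlace}.
\end{proof}

Corollary~\ref{cor:monotone} gives in addition the range of each individual eigenvalue.
One sorts the lower endpoints, and separately the upper endpoints, counting
$J_a,J_b,J_c$ each $p$ times, $J_\pm$ each $m-p$ times, and $I_A$ $n-m$ times. Under the
usual normalization, fewer roots are needed.

\begin{Corollary}\label{cor:normal}
Let $1\in I_A$ and $1\in I_R$. Then
\[
\rho_l^-=\mu_a(\gamma_-^A,\gamma_+^R,v_3^-),\qquad
\rho_u^+=\max_r\mu_c(\gamma_+^A,r,v_1^+).
\]
If $n>m$, then also
$\rho_l^+=\min\{\gamma_-^A,\ \mu_b(\gamma_-^A,\gamma_+^R,v_2^-),\
\mu_b(\gamma_-^A,\gamma_+^R,v_3^-)\}$.
\end{Corollary}
\begin{proof}
In the minimizing chain, let $\lambda<\gamma_-^A\le1$. By \eqref{eq:h}, $h_1\ge1$, so the
chain uses $\gamma_R=\gamma_+^R$. This gives $\rho_l^-$. If moreover $\lambda>0$, then
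$\gamma_Rh_1\ge1$ and $d_1<0$. Hence $h_2\le1$, and the chain uses $v_2^-$ or $v_3^-$.
This identifies $\min J_b$ whenever it is smaller than $\gamma_-^A$, and so gives
$\rho_l^+$.

In the maximizing chain, if $d_0>0$ or $d_1>0$, then $\nu(\lambda)\ge1$ for every choice
of $v$. Otherwise $\lambda>\gamma_+^A\ge1$, so $h_1\le1$. As $\gamma_R$ minimizes
$\gamma_Rh_1$ over $I_R\ni1$, we have $\gamma_Rh_1\le1$. Since $d_1<0$, \eqref{eq:h} gives
$h_2\ge1$, and $v_1^+$ is a maximizer.
\end{proof}

\subsection{Comparison with the earlier bounds}
Theorem~3.1 of \cite{BMPP} assumes $\gamma_-^A<1<\gamma_+^A<2$, $1\in I_R\cap I_X$ and
$\gamma_-^K>0$. Its upper bound for the positive eigenvalues is
\begin{equation}\label{eq:old}
\max\Bigl\{\max_r\mu_c\bigl(\gamma_+^A,r,(\gamma_+^E,\gamma_+^K)\bigr),\ \beta_c^E\Bigr\},
\qquad
\beta_c^E=\gamma_+^K+\tfrac12\gamma_+^E+
\sqrt{\bigl(\gamma_+^K+\tfrac12\gamma_+^E\bigr)^2+\gamma_+^K}.
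\end{equation}
Corollary~\ref{cor:normal} removes $\beta_c^E$, and replaces $\gamma_+^E$ by
$\gamma_+^X-\gamma_+^K$. The improvement is strict whenever
$\gamma_+^X<\gamma_+^E+\gamma_+^K$. Indeed, $\mu_c\ge\gamma_+^A>1$, so $T(\mu_c)$ is an
unreduced tridiagonal matrix. Its null vector has a nonzero last entry, and so $\mu_c$
increases strictly with $\gamma_E$.

The two lower bounds in that theorem are evaluated at $\gamma_E=0$, so they make no use
of $\gamma_-^E$. When $\gamma_-^E=0$, the points used there are our $v_3^-$ and $v_2^-$.
Its upper bound for the negative eigenvalues is optimal when $m>p$.

For $m=p$, Corollary~4.2 of \cite{BMPP} states an upper bound for the negative
eigenvalues that is evaluated at $\gamma_E=\gamma_-^X-\gamma_-^K$. By
Theorem~\ref{thm:double}, the correct value is $\gamma_E=\gamma_+^E$, and the stated bound
can fail. Take $n=m=p=2$ and
\[
\widehat A=\widehat S=\widehat X=B=C=I,\qquad A=\diag(\tfrac12,\tfrac32),\qquad
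E=\diag(0,\tfrac56).
\]
All the assumptions above hold, with $I_R=I_K=\{1\}$ and $\gamma_-^X=1$. The stated bound
is the negative root of $\lambda^3-\frac52\lambda^2+\frac32$, namely
$(3-\sqrt{33})/4\approx-0.686$. However, the second coordinates form a chain with
$\pi(\lambda)=\lambda^3-\frac{10}3\lambda^2+\frac56\lambda+\frac73$, which vanishes at
$\lambda=-\frac23$. This larger eigenvalue is exactly $\rho_u^-$.

\section{Dependence on the number of blocks}\label{sec:N}

It is observed in \cite[Sec.~6]{BMPP} that errors in early blocks seem to matter more
than errors in later ones. We now quantify this for the worst case. Let $N\ge1$ and
$A_k\succeq0$, and suppose we know only that
\[
\exp(-\delta_k)\widehat S_k\preceq\widetilde S_k\preceq\exp(\delta_k)\widehat S_k,
\qquad\delta_k\ge0 .
\]
Thus $\Omega_k=\{(e,g):e,g\ge0,\ |\log(e+g)|\le\delta_k\}$. Put
\[
\eta_k=\delta_0+\dots+\delta_k,\qquad\chi=\exp(\eta_N),\qquad
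H=\max_{0\le k\le N}(N+1-k)\,\eta_k .
\]
Let $\kappa^*$ be the supremum of $\max_i|\lambda_i|/\min_i|\lambda_i|$ over the
admissible systems.

\begin{Theorem}\label{thm:N}
For all block sizes,
\[
\Bigl(1+\frac H4\Bigr)\max\Bigl\{1,\frac H{8\chi}\Bigr\}\le\kappa^*\le
\chi^2(4+32H)(1+4\chi H).
\]
Moreover, every eigenvalue lies within $4\chi H$ of $1$ or of $-1$. Since
$\chi\le\exp(H)$, the number $\kappa^*$ is bounded over a family of problems if and only
if $H$ is bounded.
\end{Theorem}
\begin{proof}
\underline{Step 1:} (Distance from $\pm1$.) Let $J=\diag(\sigma_kI)$,
$X_k=E_k+R_kR_k^\top$ and $X=\diag(X_k)$. Comparing blocks shows that
$\bar\cA=\cL J\cL^\top+J(X-I)$, so
\begin{equation}\label{eq:C}
\cC=J+\cL^{-1}J(X-I)\cL^{-\top}.
\end{equation}
For $j\ge k$, block $(j,k)$ of $\cL^{-1}$ is $\pm R_j\cdots R_{k+1}$. Also
$\|R_i\|^2\le\exp(\delta_i)$ and $\|X_k-I\|\le\delta_k\exp(\delta_k)$. Hence block $(j,k)$
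of $G=\cL^{-1}\diag(\|X_k-I\|^{1/2}I)$ has norm at most $\sqrt{\chi\delta_k}$, and
$\|\cC-J\|\le\|G\|^2$.

We use a discrete form of the weighted Hardy inequality \cite{Muc}, with its standard
proof. By Cauchy--Schwarz and $\sum_{k\le j}\delta_k\eta_k^{-1/2}\le2\eta_j^{1/2}$, where
terms with $\delta_k=0$ are omitted,
\[
\sum_j\Bigl(\sum_{k\le j}\sqrt{\delta_k}\,u_k\Bigr)^2
\le2\sum_ku_k^2\,\eta_k^{1/2}\sum_{j\ge k}\eta_j^{1/2}\le4H\sum_ku_k^2 .
\]
The last step uses
$\sum_{j\ge k}\eta_j^{1/2}\le\sum_{i=1}^{N+1-k}\sqrt{H/i}\le2\sqrt{H(N+1-k)}$.
Therefore $\|\cC-J\|\le4\chi H$.

\smallskip\noindent
\underline{Step 2:} (Distance from $0$.) Let $|\lambda|\le\theta=\chi^{-2}/(4+32H)$. By
Theorem~\ref{thm:range}(b), it suffices to show that all pivots of every chain are
nonzero. With $t_k=\sigma_k\lambda$ and $h_k=\sigma_kw_k(d_{k-1})$, the pivots are
$d_k=\sigma_k(s_k-t_k)$, where
\[
s_0=e_0,\qquad s_k=e_k+g_kh_k,\qquad
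h_{k+1}=t_k+\frac{(1-t_k)^2}{s_k-t_k}=\frac{1+\xi_k}{s_k},\qquad
\xi_k=\frac{t_k(s_k-1)^2}{s_k-t_k}.
\]
We prove by induction that $s_k>0$ and $y_k=|\log s_k|\le2\eta_k$. This holds for $k=0$.
Assume it up to $k$. Then $s_k\ge\chi^{-2}\ge4\theta$, so $s_k-t_k\ge s_k/2$ and
$d_k\ne0$. Since $(s_k-1)^2/s_k=\exp(y_k)(1-\exp(-y_k))^2$, we obtain
\[
|\xi_k|\le2\theta\chi^2\min\{1,y_k^2\}\le\tfrac12 .
\]
Hence $h_{k+1}>0$ and $|\log h_{k+1}|\le y_k+4\theta\chi^2y_k^2$. The quotient
$s_{k+1}/(e_{k+1}+g_{k+1})$ lies between $1$ and $h_{k+1}$. So $s_{k+1}>0$ and
$y_{k+1}\le\delta_{k+1}+y_k+4\theta\chi^2y_k^2$. Finally,
\[
\sum_{j\le k}\eta_j^2\le\int_0^\infty\min\{\eta_k,H/x\}^2\,dx=2H\eta_k .
\]
Summing the inequalities for $y_1,\dots,y_{k+1}$ gives
$y_{k+1}\le\eta_{k+1}+32\theta\chi^2H\eta_k\le2\eta_{k+1}$, which completes the induction.
Steps 1 and 2 prove the upper bound on $\kappa^*$.

\smallskip\noindent
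\underline{Step 3:} (Lower bound.) We may assume $H>0$. Choose $k$ attaining $H$, and
$\tau\in\{\pm1\}$ such that the indices $j\le k$ with $\sigma_j=\tau$ contribute at least
half of $\eta_k$. Decrease $k$ to the last of these indices. Put $x_j=\exp(\delta_j)$ if
$\sigma_j=\tau$, and $x_j=1$ otherwise. Then
\[
(N+1-k)\sum_{j\le k}(x_j-1)\ge H/2 .
\]
Take the chain with points $(x_0,0),(0,x_1),\dots,(0,x_N)$. It is a direct summand of an
admissible system of the prescribed sizes, the other summand having $E_j=I$ and $R_j=0$.
By \eqref{eq:C}, after changing the signs of some coordinates, this chain satisfies
\[
\tau\cC=J'+VV^\top,\qquad J'=\tau J,\qquad
V_{ij}=\begin{cases}\sqrt{(x_j-1)\,x_{j+1}\cdots x_i},&i\ge j,\\0,&i<j.\end{cases}
\]
There are $M\ge(N+1-k)/2$ indices $i\ge k$ with $\sigma_i=\tau$. Let $u$ equal $M^{-1/2}$
at these indices and $0$ elsewhere. Then $J'u=u$ and
$\|V^\top u\|^2\ge M\sum_{j\le k}(x_j-1)\ge H/4$. Hence $\|\cC\|\ge1+H/4$.

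Rows $i$ and $i+1$ of $V$ coincide if $\sigma_i=\tau$, and row $0$ vanishes if
$\sigma_0\ne\tau$. So $V^\top J'V$ is either $0$ or $zz^\top$, where $z^\top$ is the last
row of $V$ and $\|z\|^2=x_0\cdots x_N-1\le\chi-1$. The Woodbury formula gives
\[
(\tau\cC)^{-1}=J'-J'V(I+V^\top J'V)^{-1}V^\top J'\preceq J'-\chi^{-1}J'VV^\top J'.
\]
Test this with $u$, and with a coordinate vector on which $J'=-1$. We find
$\|\cC^{-1}\|\ge\max\{1,H/(4\chi)-1\}\ge\max\{1,H/(8\chi)\}$, as required.
\end{proof}

When $\eta_N$ is bounded, $\kappa^*$ thus has exact order $(1+H)^2$. For a common
tolerance $\delta_k=\delta$, we have $H=\delta\lfloor(N+2)^2/4\rfloor$, so
$\delta=O(N^{-2})$ is necessary and sufficient for $\kappa^*$ to stay bounded. The graded
tolerances $\delta_k=c\,(N+1-k)^{-2}$ also suffice, because they give $H\le2c$. The last
blocks then need only an accuracy independent of $N$.

\section{Numerical illustration}\label{sec:num}

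We evaluate the upper bounds for the positive eigenvalues with
$I_A=I_R=[1-\varepsilon,1+\varepsilon]$ and $\gamma_+^E=\gamma_+^K=\gamma_+^X=\frac43$. The
last three values are modeled on the full observation problem of
\cite[Sec.~5.1]{BMPP}. Here $v_1^+=(0,\frac43)$. In the first two rows of
Table~\ref{tab}, $\rho_u^+$ is the largest root of $12\lambda^3-43\lambda^2+18\lambda+24$
and of $300\lambda^3-563\lambda^2-150\lambda+440$, respectively.

\begin{table}[h]
\centering
\begin{tabular}{|c||c|c||c|}
\hline
$\varepsilon$&bound \eqref{eq:old}&\eqref{eq:old} without $\beta_c^E$&optimal bound $\rho_u^+$\\
\hline\hline
$0.5$&$4.309$&$3.942$&$2.788$\\
$0.1$&$4.309$&$2.940$&$1.633$\\
$\to0$&$4.309$&$8/3$&$4/3$\\
\hline
\end{tabular}
\medskip
\caption{Upper bounds for the positive eigenvalues.}\label{tab}
\end{table}

As the first two blocks become exact, the optimal bound tends to $\gamma_+^X$, while
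\eqref{eq:old} tends to at least $\gamma_+^E+\gamma_+^K$. This is consistent with the
experiments in \cite[Sec.~5.1]{BMPP}. With accurate inner solves, they report an upper
bound of $2.6804$ against a computed eigenvalue of $1.3297$. We have not repeated those
finite element computations.

\section{Concluding remarks}\label{sec:end}

Given convex constraints on the indicators of each block, the range of every eigenvalue
of $\cP^{-1}\cA$ is an interval that two Sturm-type recurrences determine exactly.
Noncommuting blocks produce no eigenvalues beyond those of scalar problems. For double
saddle-point systems, the optimal endpoints are roots of the polynomials of \cite{BMPP}
at explicit vertices.

Optimality is meant over all systems consistent with the data, so an individual problem
may have a much smaller spectrum. Our data compare $\widehat S_k$ with $\widetilde S_k$;
we have not treated bounds relative to the exact Schur complements. The constants in
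Theorem~\ref{thm:N} are not optimized, and its two estimates need not have the same
order when $\eta_N$ is large. In that regime, the exact extreme eigenvalues can still be
computed from Theorem~\ref{thm:range}.

\begin{thebibliography}{99}
\bibitem{BMPP} L. Bergamaschi, \'A. Mart\'inez, J. W. Pearson and A. Potschka,
\emph{Spectral analysis of block preconditioners for double saddle-point linear systems
with application to PDE-constrained optimization}, arXiv:2405.14605, 2024. Statements
and numbering refer to the arXiv text.
\bibitem{BMPP2} L. Bergamaschi, \'A. Mart\'inez, J. W. Pearson and A. Potschka,
\emph{Eigenvalue bounds for preconditioned symmetric multiple saddle-point matrices},
arXiv:2506.02816, 2025.
\bibitem{BMP} L. Bergamaschi, \'A. Mart\'inez and M. Pilotto, \emph{Spectral analysis of
block diagonally preconditioned multiple saddle-point matrices with inexact Schur
complements}, arXiv:2602.05952, 2026.
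\bibitem{BG} S. Bradley and C. Greif, \emph{Eigenvalue bounds for double saddle-point
systems}, IMA J. Numer. Anal. 43 (2023), 3564--3592.
\bibitem{Com} J. C. Commer\c{c}on, \emph{Eigenvalues of tridiagonal symmetric interval
matrices}, IEEE Trans. Automat. Control 39 (1994), 377--379.
\bibitem{Gre} A. Greenbaum, \emph{Iterative Methods for Solving Linear Systems}, SIAM,
1997.
\bibitem{Hla} M. Hlad\'ik, \emph{Eigenvalues of symmetric tridiagonal interval matrices
revisited}, arXiv:1704.03670, 2017.
\bibitem{Muc} B. Muckenhoupt, \emph{Hardy's inequality with weights}, Studia Math. 44
(1972), 31--38.
\bibitem{PS} C. C. Paige and M. A. Saunders, \emph{Solution of sparse indefinite systems
of linear equations}, SIAM J. Numer. Anal. 12 (1975), 617--629.
\bibitem{PP} J. W. Pearson and A. Potschka, \emph{On symmetric positive definite
preconditioners for multiple saddle-point systems}, arXiv:2106.12433, 2021.
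\bibitem{Riv} T. J. Rivlin, \emph{Chebyshev Polynomials}, 2nd ed., Wiley, 1990.
\bibitem{SZ} J. Sogn and W. Zulehner, \emph{Schur complement preconditioners for
multiple saddle point problems of block tridiagonal form with application to
optimization problems}, arXiv:1708.09245, 2017.
\end{thebibliography}

\end{document}
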